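\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\ins}[1]{#1^{\mathrm{in}}_{\Gamma}}
\newcommand{\out}[1]{#1^{\mathrm{out}}_{\Gamma}}

\begin{document}

\title{A Simple QPTAS for the Base of the Number
of Triangulations of a Planar Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write the number of triangulations of a set of $n$ points in the plane
as $c^n$. Karpinski, Lingas and Sledneu proved that the base $c$ admits
a quasi-polynomial time approximation scheme (QPTAS). We give a short
proof of their theorem whose only non-elementary ingredient is the
planar cycle separator theorem. Our algorithm is deterministic and
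takes $n^{O(\log^5 (n)/\epsilon^2)}$ time. It under-counts the
triangulations by a factor of at most $2^{\epsilon n}$ and over-counts
them by at most a constant factor.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane. An \emph{edge} on $S$ is
an open segment that joins two points of $S$ and contains no point of
$S$. A set of pairwise disjoint edges is called \emph{plane}, and an
inclusion-maximal plane set is a \emph{triangulation}. We write $F(S)$
for the family of triangulations of $S$.

For points in general position, $|F(S)|$ is $\Omega(2.43^n)$
\cite{SSW11} and $O(30^n)$ \cite{SS11}. Alvarez and Seidel \cite{AS13}
computed it exactly in $O(2^nn^2)$ time, and Marx and Miltzow
\cite{MM16} reduced the time to $n^{O(\sqrt n)}$.

Approximation of the base $|F(S)|^{1/n}$ was first studied by Alvarez,
Bringmann, Ray and Seidel \cite{ABRS15}, who gave a subexponential-time
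scheme. Karpinski, Lingas and Sledneu \cite{KLS14} then showed that
$|F(S)|$ can be estimated within a factor of $2^{\epsilon n}$ in
$n^{(\log (n)/\epsilon)^{O(1)}}$ time, which is a QPTAS for the base.
They later covered crossing-free spanning trees as well \cite{KLS15}.
We know of no proof of this theorem other than theirs.

The proof in \cite{KLS14} imports the theorem of Adamaszek and Wiese
\cite{AW14} on cheap balanced cuts, along with their dynamic program
over polygonal cells with holes. It sums over the partitions of each
cell and bounds the resulting over-counting by a recurrence. To bound
the under-counting, it extends the fragments of a triangulation to
maximal ones within the cells and estimates how many triangulations
share an extension.

\subsection{Our contribution}

We prove the theorem of \cite{KLS14} in full, with collinear points
allowed, by a simpler argument. It rests on three changes.

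\begin{enumerate}
\item We take the \emph{maximum} over the cuts instead of the sum.
Nothing is then counted twice. By the pigeonhole principle, a single
cut already serves a large enough share of the objects to be counted.

\item We count \emph{plane sets of a given size}, and divide by $n$
for each edge lost to a cut. A subproblem is just a set of edges and an
integer, so there are no cells to maintain and no maximality to
restore. The binomial theorem relates the result to $|F(S)|$.

\item We find the cuts by \emph{triangulating a random sample} of the
edges. This proves the cut lemma that we need in three paragraphs, and
it uses only three auxiliary points.
\end{enumerate}

We use neither the results of \cite{AW14}, nor the bound $O(30^n)$,
nor the connectivity of the flip graph, all of which enter the proof in
\cite{KLS14}. As a by-product, the over-counting factor drops from
$2^{\epsilon n}$ to a constant.

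Several ideas are borrowed. Recursing on all cuts of small complexity
is due to Adamaszek and Wiese \cite{AW14}. Deriving such cuts from a
random sample and a planar separator is due to Har-Peled \cite{H14} and
to Mustafa, Raman and Ray \cite{MRR14}. Our Lemma~\ref{lem:cut} is
their argument, with a triangulation in place of corridors or
trapezoids. Recursion on subsets of the input objects appears, for
optimization, in \cite{BBV14,MRR14}. Counting exactly below a size
threshold, so as to pay for the choice of the cuts, comes from
\cite{ABRS15,KLS14}. Finally, the function $Z$ in
Section~\ref{sec:over} is the partition function of the hard-core
model, and using a large activity to single out the maximum independent
sets is a standard device. What we add is chiefly the counting argument
in the first two items.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and proves the cut lemma.
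The algorithm is stated in Section~\ref{sec:alg}, its running time is
bounded in Section~\ref{sec:time}, and its error in
Section~\ref{sec:approx}. Section~\ref{sec:main} collects these bounds,
and Section~\ref{sec:ext} adds a remark on plane graphs.

\section{Preliminaries}\label{sec:prelim}

If $n\le 3$ or $S$ lies on a line, then $|F(S)|=1$, so we exclude these
cases. We use two textbook properties of a finite point set that does
not lie on a line \cite[Section 9.1]{BCKO08}. The bounded faces of each
of its triangulations are triangles that tile its convex hull, and by
Euler's formula all its triangulations have the same number of edges.
For $S$, we call this number $m$; it satisfies $m\le 3n$.

The following is a weak form of Miller's cycle separator theorem.

\begin{fact}[\cite{M86}]\label{fact:sep}
There is an absolute integer constant $\gamma\ge 1$ with the following
property. Let $G$ be a simple plane graph on $v$ vertices all of whose
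faces, including the outer one, are triangles. Let the faces have
non-negative weights that sum to $w$, each at most $w/4$. Then $G$ has
a simple cycle on at most $\gamma\sqrt v$ vertices such that the faces
on either side of it have total weight at most $3w/4$.
\end{fact}

Throughout, $0<\epsilon\le 1$ and
\[
L=\lceil\log_2 n\rceil,\qquad
t=\lceil 105L^2/\epsilon\rceil,\qquad
k=9\gamma^2tL,\qquad
\Delta=kt.
\]
Since $n\ge 4$ and $(4/3)^5>4$, we have
\begin{equation}\label{eq:m}
m+1\le n^2\le (4/3)^{5L}.
\end{equation}
Let $S^+$ consist of $S$ and the three corners of a fixed triangle that
contains $S$ in its interior. No edge on $S$ contains a point of $S^+$.

\begin{definition}
A \emph{cut} is a simple closed polygonal curve $\Gamma$ with at most
$k$ vertices, all in $S^+$. For a set $E$ of edges on $S$, let
$\ins{E}$ and $\out{E}$ consist of the members of $E$ that lie strictly
inside and strictly outside $\Gamma$, respectively. The cut is
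\emph{good} for a plane set $X$ if it meets at most $|X|/t$ edges of
$X$ and both $|\ins{X}|$ and $|\out{X}|$ are at most $3|X|/4$.
\end{definition}

A cut is described by $k$ symbols, each a point of $S^+$ or a blank.
Hence there are at most $(n+4)^k\le n^{2k}$ cuts.

\begin{lemma}\label{lem:cut}
Every plane set $X$ of $s>\Delta$ edges on $S$ has a good cut.
\end{lemma}

\begin{proof}
Consider the open segments and open triangles spanned by points of
$S^+$. There are at most $\binom{n+3}{2}+\binom{n+3}{3}<n^3$ of them.
Call one \emph{heavy} if it meets more than $s/\Delta$ edges of $X$.
If we draw $3\Delta L$ edges from $X$ uniformly and independently, then
they all miss a given heavy object with probability at most
$(1-1/\Delta)^{3\Delta L}\le n^{-3}$. By the union bound, there is a
set $R\subseteq X$ of at most $3\Delta L$ edges such that every heavy
object meets an edge of $R$.

Let $V$ consist of the endpoints of the edges in $R$ and the three
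points of $S^+\setminus S$, so that $|V|\le 6\Delta L+3\le 9\Delta L$.
Extend $R$ to a triangulation $T$ of $V$. All faces of $T$, including
the outer one, are triangles. No edge or bounded face of $T$ is heavy:
an edge of $R$ meets only one edge of $X$, namely itself, while the
other edges and the open faces of $T$ meet no edge of $R$.

Assign each edge of $X$ to one bounded face of $T$ whose closure it
meets, and let the weight of a face be the number of edges assigned to
it. Such an edge meets the open face or one of its three open sides, so
each weight is at most $4s/\Delta\le s/4$. Fact~\ref{fact:sep} gives a
cycle $\Gamma$ of $T$ with at most $\gamma\sqrt{9\Delta L}=k$ vertices,
which is therefore a cut. An edge of $X$ that lies strictly on one side
of $\Gamma$ is assigned to a face on that side, and hence
$|\ins{X}|,|\out{X}|\le 3s/4$. As no edge of $\Gamma$ is heavy,
$\Gamma$ meets at most $ks/\Delta=s/t$ edges of $X$.
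\end{proof}

\section{Recursive counting}\label{sec:alg}

Let $E_S$ be the set of all edges on $S$. For $E\subseteq E_S$ and an
integer $0\le s\le m$, let $N(E,s)$ be the number of plane subsets of
$E$ with exactly $s$ edges. Thus $|F(S)|=N(E_S,m)$.

Algorithm~1, shown in Fig.~\ref{fig:alg}, computes an estimate $A(E,s)$
of $N(E,s)$. Our estimate of $|F(S)|$ is
\[
\Lambda=A(E_S,m).
\]
In line~4, $s-a-b$ stands for the number of edges lost to the cut, and
each of them costs a factor of $n$.

\begin{figure}[ht]
\begin{algorithmic}[1]
\REQUIRE A set $E\subseteq E_S$ and an integer $0\le s\le m$.
\ENSURE The number $A(E,s)$.
\IF{$s\le\Delta$}
\STATE return $N(E,s)$, found by testing all $s$-element subsets of $E$;
\ELSE
\STATE return the maximum of
$n^{-(s-a-b)}\,A(\ins{E},a)\,A(\out{E},b)$
over all cuts $\Gamma$ and all integers $0\le a,b\le 3s/4$
with $a+b\le s$;
\ENDIF
\end{algorithmic}
\caption{Algorithm 1.}
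\label{fig:alg}
\end{figure}

\section{Time complexity}\label{sec:time}

We charge unit time for an arithmetic operation on the coordinates.
In the bit model, the bound below is multiplied by a polynomial in
their length.

\begin{lemma}\label{lem:time}
Algorithm 1 computes $\Lambda$ in $n^{O(\log^5 (n)/\epsilon^2)}$ time.
\end{lemma}

\begin{proof}
By (\ref{eq:m}), the recursion has depth at most $5L$. Each call makes
$n^{O(k)}$ recursive calls or tests at most $n^{2\Delta}$ subsets.
Each geometric test takes polynomial time. So does each arithmetic
operation, because $n^sA(E,s)$ is, by induction, an integer not
exceeding $n^{3s}$. The total time is $n^{O(kL+\Delta)}$, and
$kL\le\Delta=9\gamma^2t^2L=O(L^5/\epsilon^2)$.
\end{proof}

\section{Approximation factor}\label{sec:approx}

\subsection{Under-counting}

Different plane sets may need different cuts, whereas the algorithm
keeps only one. Above the threshold $\Delta$, however, naming the cut
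costs no more than naming $s/t$ lost edges.

\begin{lemma}\label{lem:under}
If $h\ge 0$ is an integer and $s\le (4/3)^h$, then
\[
N(E,s)\le n^{7hs/t}A(E,s).
\]
\end{lemma}

\begin{proof}
We use induction on $h$. The claim is clear if $N(E,s)=0$ or
$s\le\Delta$, and the latter case includes $h=0$. So let $N(E,s)>0$ and
$s>\Delta$, that is, $s/t>k$.

For each plane set $X\subseteq E$ of size $s$, choose a good cut
$\Gamma$ by Lemma~\ref{lem:cut}. Label $X$ by the triple
$(\Gamma,Y,a)$, where $Y$ is the set of edges of $X$ that meet $\Gamma$
and $a=|\ins{X}|$. There are at most $n^{2k}$ possibilities for
$\Gamma$, at most $(|E_S|+1)^{s/t}$ for $Y$, and at most $m+1\le n^2$
for $a$. Each of these three numbers is at most $n^{2s/t}$, so there
are at most $n^{6s/t}$ labels.

Let $(\Gamma,Y,a)$ be a most frequent label, and put $b=s-|Y|-a$. Then
$0\le a,b\le 3s/4$ and $0\le s-a-b\le s/t$. A set $X$ with this label
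is the union of $Y$, a plane $a$-element subset of $\ins{E}$, and a
plane $b$-element subset of $\out{E}$. Using this, then the induction
hypothesis, and then line~4 of the algorithm, we get
\begin{align*}
N(E,s)&\le n^{6s/t}\,N(\ins{E},a)\,N(\out{E},b)\\
&\le n^{6s/t}\,n^{7(h-1)(a+b)/t}\,A(\ins{E},a)\,A(\out{E},b)\\
&\le n^{6s/t}\,n^{7(h-1)s/t}\,n^{s/t}\,A(E,s)
\;=\;n^{7hs/t}A(E,s).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{theo:under}
$|F(S)|\le 2^{\epsilon n}\Lambda$.
\end{theorem}

\begin{proof}
By (\ref{eq:m}), Lemma~\ref{lem:under} applies with $E=E_S$, $s=m$ and
$h=5L$. The resulting factor is
$n^{35Lm/t}\le 2^{105L^2n/t}\le 2^{\epsilon n}$.
\end{proof}

\subsection{Over-counting}\label{sec:over}

The algorithm can over-count because the plane sets that it counts may
be proper subsets of triangulations. The penalty in line~4 compensates
for this. To see it, let
\[
Z(E)=\sum_{X\subseteq E,\ X\text{ plane}} n^{|X|}.
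\]

\begin{lemma}\label{lem:over}
$n^sA(E,s)\le Z(E)$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s\le\Delta$, the left side is the
contribution of the $s$-element sets to $Z(E)$. Otherwise, let
$\Gamma,a,b$ attain the maximum in line~4. No edge inside $\Gamma$
meets an edge outside $\Gamma$, and therefore
\begin{align*}
n^sA(E,s)&=n^aA(\ins{E},a)\cdot n^bA(\out{E},b)\\
&\le Z(\ins{E})\,Z(\out{E})=Z(\ins{E}\cup\out{E})\le Z(E).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{theo:over}
$\Lambda\le e^3|F(S)|$.
\end{theorem}

\begin{proof}
Every plane set is contained in a triangulation, and the subsets of one
triangulation contribute $(n+1)^m$ to $Z(E_S)$. By
Lemma~\ref{lem:over} and $m\le 3n$,
\[
\Lambda\le n^{-m}Z(E_S)\le (1+1/n)^m|F(S)|\le e^3|F(S)|.\qedhere
\]
\end{proof}

\section{Main result}\label{sec:main}

We now obtain the main theorem of \cite{KLS14}, with an explicit
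exponent.

\begin{theorem}\label{theo:main}
Given a set $S$ of $n$ points with integer coordinates in the plane and
$0<\epsilon\le 1$, one can compute deterministically, in
$n^{O(\log^5 (n)/\epsilon^2)}$ time, a number $\Lambda$ such that
\[
2^{-\epsilon n}|F(S)|\le\Lambda\le
\min\{e^3,2^{\epsilon n}\}\,|F(S)|.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:time} gives the running time. If $m\le\Delta$, then
$\Lambda=|F(S)|$. Otherwise $3n>\Delta\ge 105/\epsilon$, so
$e^3<2^{\epsilon n}$, and the two inequalities are
Theorems~\ref{theo:under} and~\ref{theo:over}.
\end{proof}

\begin{corollary}
The base $|F(S)|^{1/n}$ can be approximated within a factor of
$1+\epsilon$ in $n^{O(\log^5 (n)/\epsilon^2)}$ time.
\end{corollary}

\begin{proof}
The number $\Lambda^{1/n}$ is within a factor of $2^\epsilon$ of the
base, and $2^\epsilon\le 1+\epsilon$ on $[0,1]$ by convexity.
\end{proof}

\section{Extensions}\label{sec:ext}

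The same recursion estimates the number $P$ of all plane graphs on $S$.
Delete the factor $n^{-(s-a-b)}$ from line~4. This can only increase
$A$, so Lemma~\ref{lem:under} remains true. The proof of
Lemma~\ref{lem:over}, with weight $1$ in place of $n$, gives
$A(E_S,s)\le P$ for every $s$. Since $P=\sum_{s=0}^{m}N(E_S,s)$, the
number $\max_s A(E_S,s)$ lies between $2^{-\epsilon n}P/(3n+1)$ and
$P$.

\end{document}
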